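# An elementary proof of the tropical compactness theorem for hyperbolic amoebas of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhalkin and Shkolnikov proved that every scaled sequence of degree $d$ curves in $\mathrm{PSL}_2(\mathbb C)$ has a subsequence that converges $\varkappa$-tropically to the spherical complex of a floor diagram. We give a short direct proof of the whole theorem, including the assertions on components, phases, weights and homology classes. It uses no moduli spaces, tropical geometry or valued fields.

## 1. Introduction

The hyperbolic amoeba of a curve in $\mathrm{PSL}_2(\mathbb C)$ is its image in $\mathbb H^3=\mathrm{PSL}_2(\mathbb C)/\mathrm{SO}(3)$. The main theorem of Mikhalkin and Shkolnikov [MS, §4.3] says that rescaled amoebas of curves of fixed degree subconverge to a union of concentric spheres and radial segments. It also says that a weighted graph governs both this limit and the topology of the curves.

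**Previous proofs.** The proof in [MS] rests on the compactness of the moduli spaces of stable curves and stable maps, and on their universal curves. From these it derives a compactness theorem for phase-tropical limits in $(\mathbb C^\times)^n$ [MS, §4.2]. That theorem is then applied to auxiliary curves in $(\mathbb C^\times)^8$. This is the only earlier proof of the full statement that I know.

There is also a valuative approach, begun by Shkolnikov and Petrov [SP]. Benguş-Lasnier and Shkolnikov [BS, Theorem 1.1] prove a Kapranov-type lifting theorem over the field of Hahn series. They also show that the initial ideals are homogeneous away from finitely many levels, and so recover and refine the floor decomposition for curves over that field. Their theorem concerns the valuative image of one variety, rather than an arbitrary sequence of complex curves. Limits of amoebas of surfaces are described in [PS].

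**What is new.** The theorem is that of [MS]; the proof is new. It consists of three short lemmas about the given curves themselves.

1. A dimension count gives polynomial relations on each curve. Away from finitely many scales one term of each relation dominates, which confines the curve near a finite set.
2. Away from finitely many further scales, a single rational function $\det/\ell^2$ is an unbranched covering of an annulus. This gives the edges, their weights and their phases. The balancing condition is the argument principle for the same function.
3. A Rouché-type argument shows that the amoeba of each remaining piece tends to a point or to a whole sphere.

We use only textbook facts:

- Bézout's theorem and the Riemann–Hurwitz formula;
- the bound $(d-1)(d-2)/2$ for the geometric genus of an irreducible curve of degree $d$;
- Cauchy's estimate and the argument principle;
- the basic properties of the mapping degree;
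- compactness of the space of nonempty closed subsets of a compact metric space.

The dominant-term argument is the classical Newton polygon idea, which is also the easy half of Kapranov's theorem [EKL]. The ideas of measuring distance by functions $(\text{linear form})^2/\det$ and of tracking critical points are taken from [MS].

## 2. The statement

### Coordinates

View $\mathbb{CP}^3$ as the space of nonzero $2\times2$ matrices up to scale. Let $Q=\{\det=0\}$, so that $\mathrm{PSL}_2(\mathbb C)=\mathbb{CP}^3\setminus Q$. The maps $\pi_-(A)=\ker A$ and $\pi_+(A)=\operatorname{im}A$ identify $Q$ with $\mathbb{CP}^1\times\mathbb{CP}^1$.

By the singular value decomposition, every point has a representative
$$A=U\operatorname{diag}(1,z)\,W,\qquad U,W\text{ unitary},\quad |z|\le1 .$$
Put $\rho(A)=-\log|z|\in[0,\infty]$. With the Euclidean norm on matrices,
$$2\cosh\rho(A)=\|A\|^2/|\det A|. \tag{1}$$
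Thus $Q=\{\rho=\infty\}$, and $P=\{\rho=0\}$ is the subgroup $\mathrm{SO}(3)$.

The formula $\pi(A)=U\operatorname{diag}(1,0)W$ defines a disc bundle $\pi:\mathbb{CP}^3\setminus P\to Q$, called $\pi_P$ in [MS]. To trivialize it near a point of $Q$, choose unitary matrices $U_p,W_p$ depending continuously on $p\in Q$ with $p=U_p\operatorname{diag}(1,0)W_p$, and use the chart
$$(p,z)\longmapsto U_p\operatorname{diag}(1,z)\,W_p,\qquad |z|<1. \tag{2}$$

On the closed ball $\overline{\mathbb H}{}^3$ use polar coordinates in $[0,\infty]\times\mathbb{CP}^1$, with $\{0\}\times\mathbb{CP}^1$ collapsed to the origin. The amoeba map $A\mapsto AA^*$ and its rescaling, for $t>1$, are
$$\varkappa=(\rho,\ \pi_+\pi),\qquad \varkappa_t=(\rho/\log t,\ \pi_+\pi).$$
The homeomorphism $H_t$ of $\mathbb{CP}^3$ replaces $|z|$ by $|z|^{1/\log t}$ and keeps $U$, $W$ and $\arg z$. It satisfies $\varkappa\circ H_t=\varkappa_t$.

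### Floor diagrams

A *floor diagram of degree $d$* is a finite graph $\Delta$ with the following data.

- Each edge $E$ has a weight $w(E)\in\mathbb Z_{>0}$ and an angle $\varphi(E)\in\mathbb{CP}^1$.
- Each vertex $v$ has a width $r(v)\in[0,\infty]$ and a degree $\delta(v)\in\mathbb Z_{\ge0}$.
- Each vertex with $r(v)>0$ has a bidegree $(d_+(v),d_-(v))\in\mathbb Z_{\ge0}^2$ with sum $\delta(v)$.

Let $\operatorname{div}(v)$ be the total weight of the edges from $v$ to vertices of larger width, minus the total weight of those to vertices of smaller width. The axioms are:

- **(F1)** The two ends of an edge have different widths.
- **(F2)** $\sum_v\delta(v)=d$.
- **(F3)** $\operatorname{div}(v)=2\delta(v)$ whenever $r(v)<\infty$.
- **(F4)** If $r(v)>0$ and $d_+(v)=0$, then $v$ has an angle $\varphi(v)$, shared by all edges at $v$.

Let $\Theta(v)\subset\overline{\mathbb H}{}^3$ be the point $(r(v),\varphi(v))$ in the case (F4). Otherwise let it be the sphere $\{r(v)\}\times\mathbb{CP}^1$, which is the origin if $r(v)=0$. For an edge whose ends have widths $s<s'$, let $\Theta(E)=[s,s']\times\{\varphi(E)\}$. The *spherical complex* $\Theta(\Delta)$ is the union of all these sets.

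Call $I=[a,b]$, with $0\le a<b\le\infty$, *admissible* if neither $a$ nor $b$ is a finite positive width. Let $\Delta(I)$ consist of the vertices with width in $I$ and the open edges whose range $[s,s']$ meets $I$. For a component $K$ of $\Delta(I)$, let $\Theta_I(K)$ be the set of points of radius in $I$ that lie in $\Theta(v)$ or $\Theta(E)$ for some $v$ or $E$ in $K$.

### The theorem

Let $V_n\subset\mathbb{CP}^3$ be reduced irreducible curves of degree $d$, not contained in $Q$, and let $1<t_n\to\infty$. Every scaled family in the sense of [MS] contains such a sequence. Let $C_n$ be the normalization of $V_n$. We pull functions back to $C_n$ without changing notation, and put
$$L_n=\log t_n,\qquad r_n=\rho/L_n:\ C_n\to[0,\infty].$$
Sets converge in the Hausdorff metric. For subsets of $C_n$, convergence and distance refer to their images in $\mathbb{CP}^3$.

**Theorem** (Mikhalkin–Shkolnikov). *After passing to a subsequence, there are a floor diagram $\Delta$ of degree $d$ and points $q(E)\in Q$ with $\pi_+(q(E))=\varphi(E)$, such that*
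$$\varkappa_{t_n}(V_n)\to\Theta(\Delta).$$
*Moreover, for every admissible $I$ and all large $n$, the components $K$ of $\Delta(I)$ correspond bijectively to the components $K_n$ of $r_n^{-1}(I)$, with the following properties.*

**(A)** *$\varkappa_{t_n}(K_n)\to\Theta_I(K)$.*

**(B)** *If $K$ is a single open edge $E$, then $K_n$ is an annulus and $K_n\to\{q(E)\}$. The sets $H_{t_n}(K_n)$ converge to the annulus $\Psi=\pi^{-1}(q(E))\cap\rho^{-1}(I)$ and go $w(E)$ times around it. That is, for a small regular neighbourhood $\mathcal W$ of $\Psi$ and large $n$, the induced map $H_1(K_n)\to H_1(\mathcal W)$ has cokernel of order $w(E)$.*

**(C)** *If $K$ contains exactly one vertex $v$, the boundary circles of $K_n$ correspond to the edges $E$ at $v$. Let $\mathcal U$ be the union of small balls around their points $q(E)$. For large $n$:*

- *if $r(v)=0$, then $[K_n]=\delta(v)$ in $H_2(\mathbb{CP}^3,\mathcal U)=\mathbb Z$;*
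- *if $r(v)>0$, then $[K_n]=(d_+(v),d_-(v))$ in $H_2(\mathbb{CP}^3\setminus P,\mathcal U)=H_2(Q)=\mathbb Z^2$, the coordinates being the degrees of $\pi_+$ and $\pi_-$.*

This conclusion is what [MS] calls $\varkappa$-tropical convergence.

*Conventions.* We have made explicit that $a<b$, which (B) requires, and that an isolated vertex may carry an angle. The sum (F2) is printed in the arXiv version of [MS] without the vertices of infinite width. They must be included, as they are in the proof there. For example, on the lines $\left\{\left(\begin{smallmatrix}x&y\\0&t_n^{-n}x\end{smallmatrix}\right)\right\}$ we have $2\cosh\rho\ge t_n^n$, so every vertex has infinite width.

## 3. The proof

We use the following remark twice.

$(*)$ *Any list of more than $ed+1$ forms of degree $e$ satisfies a nontrivial linear relation on $V_n$.*

Indeed, some nontrivial combination vanishes at $ed+1$ chosen points of $V_n$. By Bézout's theorem it vanishes on $V_n$.

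### Step 1. At most scales the curve is near a finite set

**Lemma 1.** *After passing to a subsequence, there are finite sets $F\subset Q$ and $S\subset[0,\infty]$, with $0,\infty\in S$, that have the following property. If $J$ is a compact interval disjoint from $S$, then every neighbourhood of $F$ contains $r_n^{-1}(J)$ for all large $n$.*

*Proof.* Let $x,y$ be two of the four matrix entries. There are $(2d+1)^2>4d^2+1$ forms $\det^k x^iy^j$ of degree $4d$. By $(*)$ there is a relation
$$\sum_{k=0}^{2d}c_{n,k}\,{\det}^k\,R_{n,k}(x,y)=0\quad\text{on }V_n. \tag{3}$$
We normalize it so that the binary forms $R_{n,k}$ have coefficient vectors of norm $1$, while $c_{n,k}\ge0$ and $\max_kc_{n,k}=1$. Pass to a subsequence along which
$$R_{n,k}\to R_k\ne0,\qquad -L_n^{-1}\log c_{n,k}\to\gamma_k\in[0,\infty].$$
At least one $\gamma_k$ is $0$.

Do this for all six pairs $x,y$. Let $S$ consist of $0$, $\infty$, and the finitely many $s>0$ at which, for some pair, two of the finite numbers $\gamma_k+ks$ coincide. Let $F$ be the set of points of $Q$ at which, for every pair, the nonzero form $\prod_kR_k(x,y)$ vanishes. This set is finite: where one entry equals $1$, each other entry is a root of a fixed nonzero polynomial.

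Suppose the conclusion fails. Then, along a subsequence, there are matrices $A_n$ of norm $1$ representing points of $V_n$, with $A_n\to A\notin F$ and $r_n(A_n)\to s\notin S$. By (1), $-L_n^{-1}\log|\det A_n|\to s>0$. Hence $A\in Q$, and
$$-L_n^{-1}\log\big|c_{n,k}(\det A_n)^k\big|\to\gamma_k+ks .$$
The smallest of these limits is attained at just one index $k$. Evaluate (3) at $A_n$ and divide by $c_{n,k}(\det A_n)^k$ for that index. All other terms tend to $0$, so $R_k(x,y)$ vanishes at $A$. This holds for each pair $x,y$. Thus $A\in F$, a contradiction. ∎

### Step 2. At most scales the curve is a union of cylinders

Choose a linear form $\ell$ with no zero on the countable set $F\cup\bigcup_n(V_n\cap Q)$. Put
$$B=A/\ell(A),\qquad f=\det B=\det/\ell^2,\qquad h_n=-L_n^{-1}\log|f|.$$
Then (1) becomes
$$\log(2\cosh\rho)=-\log|f|+\log\|B\|^2. \tag{4}$$

The map $f:C_n\to\mathbb{CP}^1$ has degree $2d$. By Riemann–Hurwitz and the genus bound, it has at most $d^2+d$ critical points. Pass to a subsequence along which their number is constant and the values of $h_n$ at them converge in $[-\infty,\infty]$. **Add the nonnegative limits to $S$.** Lemma 1 remains true.

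**Lemma 2.** *Let $J=[a,b]$, with $a<b$, be disjoint from $S$. For large $n$, every value in $J$ is regular for $r_n$, and each component $N$ of $r_n^{-1}(J)$ admits a diffeomorphism*
$$(\theta,r_n):N\to(\mathbb R/2\pi w\mathbb Z)\times J,\qquad e^{i\theta}=f/|f|.$$
*The positive integers $w=w(N)$ have sum at most $2d$. Along a circle $r_n=c$ in $N$, oriented as boundary of $\{r_n\le c\}$, the function $f$ has winding number $-w$.*

*Proof.* Write $J_\varepsilon=[a-\varepsilon,b+\varepsilon]$, and fix $\varepsilon>0$ with $J_{3\varepsilon}\cap S=\emptyset$. By Lemma 1, for large $n$ the function $\|B\|$ lies between two fixed positive constants on $r_n^{-1}(J_{3\varepsilon})$. By (4), for large $n$,
$$|r_n-h_n|<\varepsilon\quad\text{on }r_n^{-1}(J_{3\varepsilon}). \tag{5}$$

So each point of $r_n^{-1}(J)$ lies in a component $T$ of $\{a-2\varepsilon<h_n<b+2\varepsilon\}$. By (5), $r_n$ omits the values $a-3\varepsilon$ and $b+3\varepsilon$ on $T$. Since $T$ is connected, $T\subset r_n^{-1}(J_{3\varepsilon})$.

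By the choice of $S$, for large $n$ the map $f$ is an unbranched covering from $T$ onto a round annulus. Let $w$ be its degree. These degrees, over all $T$, add up to at most $2d$. Writing $f=e^{-\zeta}$ and $\zeta=\xi-i\theta$ identifies $T$ with the cylinder
$$a-2\varepsilon<\xi/L_n<b+2\varepsilon,\qquad \theta\in\mathbb R/2\pi w\mathbb Z .$$

The shorter cylinder $T'=\{\xi/L_n\in J_\varepsilon\}$ contains $T\cap r_n^{-1}(J)$, by (5). The matrix $B$ is a periodic holomorphic function of $\zeta$, bounded independently of $n$. Cauchy's estimate on discs of radius $\varepsilon L_n$ gives $dB/d\zeta=O(1/L_n)$ on $T'$. Hence, by (4),
$$\partial_\xi\log(2\cosh\rho)=1+O(1/L_n)>0\quad\text{on }T'.$$
Along each segment $\theta=\text{const}$ of $T'$, the function $r_n$ therefore has positive derivative. By (5) it runs from below $a$ to above $b$. So $(\theta,r_n)$ is the required diffeomorphism on $N=T\cap r_n^{-1}(J)$.

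Finally, $\{r_n\le c\}$ lies on the side of smaller $\xi$. Its boundary is therefore oriented by increasing $\operatorname{Im}\zeta=-\theta$, and $f$ winds $-w$ times along it. ∎

### Step 3. The graph

Write $S=\{0=s_0<\dots<s_m=\infty\}$. Exhaust each gap $(s_{j-1},s_j)$ by compact intervals, apply Lemmas 1 and 2 to these, and take a diagonal subsequence. We obtain compact intervals $J_{n,j}\subset(s_{j-1},s_j)$ such that:

- the endpoints of $J_{n,j}$ tend to $s_{j-1}$ and $s_j$;
- $r_n^{-1}(J_{n,j})$ lies within $1/n$ of $F$ and is as described in Lemma 2.

Call the components of the sets $r_n^{-1}(J_{n,j})$ *necks*. Removing their interiors from $C_n$ leaves compact connected surfaces, which we call *floors*. On a floor, $r_n$ takes values in one component of $[0,\infty]\setminus\bigcup_j\operatorname{int}J_{n,j}$. That component contains exactly one point of $S$, which we call the width of the floor.

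Form the graph whose vertices are the floors and whose edges are the necks. It is connected because $C_n$ is, and it has at most $2dm$ edges. Label a neck $E$ by its integer $w(E)$ and by the point $q(E)\in F$ near which it lies. Label a floor $v$ by its width $r(v)$ and by the number $\delta(v)\le d$ of zeros of $\ell$ on it, counted with multiplicity.

Only finitely many labelled graphs can occur. After passing to a subsequence, we therefore have one graph $\Delta$ for all $n$, with floors $M_n(v)$ and necks $N_n(E)$. By construction,
$$N_n(E)\to\{q(E)\},\qquad r_n\to r(v)\ \text{ uniformly on }M_n(v). \tag{6}$$
Put $\varphi(E)=\pi_+(q(E))$.

Each neck joins floors of consecutive widths, which gives (F1). The form $\ell$ has $d$ zeros on $C_n$, and for large $n$ none lies on a neck. This gives (F2).

If $r(v)<\infty$, then $f$ has no zeros and $2\delta(v)$ poles on $M_n(v)$. By Lemma 2, its winding number along $\partial M_n(v)$ is $-\operatorname{div}(v)$. The argument principle gives (F3).

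### Step 4. Each floor gives a point or a sphere

Pass to a subsequence along which each $M_n(v)$ converges to a compact set $X_v\subset\mathbb{CP}^3$. This set is connected, and it contains $q(E)$ for every edge $E$ at $v$.

Cap each boundary circle of $M_n(v)$ with a disc mapped continuously into a shrinking ball around the corresponding point $q(E)$. The result is a closed connected oriented surface $\widehat M_n(v)$ mapped to $\mathbb{CP}^3$, whose image still tends to $X_v$. For large $n$ the caps miss the plane $\ell=0$, so
$$[\widehat M_n(v)]=\delta(v)\in H_2(\mathbb{CP}^3). \tag{7}$$

Now let $r(v)>0$. Then $\rho\to\infty$ uniformly on $M_n(v)$, so $X_v\subset Q$. For large $n$ we can thus define $d_{\pm,n}$ as the degree of $\pi_\pm\pi:\widehat M_n(v)\to\mathbb{CP}^1$.

**Lemma 3.** *For each sign, one of the following holds:*

- *$\pi_\pm(X_v)$ is a point, and $d_{\pm,n}=0$ for large $n$;*
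- *$\pi_\pm(X_v)=\mathbb{CP}^1$, and $d_{\pm,n}>0$ for large $n$.*

*Proof.* Drop $v$ from the notation, take the sign $+$, and put $g=\pi_+\pi$. Then $g(\widehat M_n)\to\pi_+(X)$. A map of nonzero degree is onto. So it suffices to show that $d_{+,n}>0$ for large $n$ whenever $\pi_+(X)$ is not a point. In that case $\pi_+(X)$ is infinite, being connected. We will compare $g$ with a holomorphic map over a suitable disc.

First, $X$ lies in an algebraic curve. Fix three of the matrix entries. They have $(d+1)(2d+1)>2d^2+1$ monomials of degree $2d$. By $(*)$, some form of degree $2d$ and norm $1$ in these entries vanishes on $V_n$. A subsequential limit $G\ne0$ of these forms vanishes on $X$. It does not vanish on all of $Q$, since three generic entries can be completed to a singular matrix.

In particular, $X$ contains only finitely many fibres of $\pi_+$. So we can choose $\beta\in\pi_+(X)\setminus\pi_+(F)$ and $\alpha\in\mathbb{CP}^1$ such that the point of $Q$ with kernel $\alpha$ and image $\beta$ is not in $X$. Take a closed disc $D$ centred at $\beta$, so small that

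- $D$ misses $\pi_+(F)$ and does not contain $\pi_+(X)$;
- the compact set $X_D=X\cap\pi_+^{-1}(D)$ misses the line $\Lambda=\pi_-^{-1}(\alpha)$.

The map $\psi(A)=A\alpha\in\mathbb{CP}^1$ is holomorphic on $\mathbb{CP}^3\setminus\Lambda$. It equals $g$ on $Q\setminus\Lambda$, and hence on $X_D$.

Let $\Omega_n=g^{-1}(\operatorname{int}D)\subset\widehat M_n$. For large $n$ its closure misses the caps, so $\Omega_n$ is an open subset of $C_n$. Its boundary is nonempty, because $\emptyset\ne\Omega_n\ne\widehat M_n$, and $g(\partial\Omega_n)\subset\partial D$. The sets $\overline\Omega_n$ accumulate only on $X_D$. Therefore the distance between $\psi$ and $g$ tends to $0$ uniformly on $\overline\Omega_n$.

Since $\beta\in\pi_+(X)$, there are points $A_n\in\Omega_n$ with $g(A_n)\to\beta$. Then $\beta_n=\psi(A_n)\to\beta$ as well. For large $n$, the homotopy from $g$ to $\psi$ along shortest arcs avoids $\beta_n$ on $\partial\Omega_n$. By excision and homotopy invariance of the degree,
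$$d_{+,n}=\deg(g,\Omega_n,\beta_n)=\deg(\psi,\Omega_n,\beta_n).$$
The meromorphic function $\psi$ on $C_n$ is nonconstant, since it takes the value $\beta_n$ at $A_n$ but not on $\partial\Omega_n$. So the last degree counts the solutions of $\psi=\beta_n$ in $\Omega_n$ with positive multiplicities. As $A_n$ is a solution, $d_{+,n}>0$.

For the sign $-$, exchange $\pi_+$ and $\pi_-$ and use $\psi(A)=\operatorname{adj}(A)\,\alpha$. The adjugate is linear in $A$, and on $Q$ it exchanges kernel and image. ∎

The map $\pi$ is a deformation retraction onto $Q$, and both generators of $H_2(Q)$ are lines in $\mathbb{CP}^3$. So (7) gives $d_{+,n}+d_{-,n}=\delta(v)$. By Lemma 3 both terms are nonnegative for large $n$. Pass to a final subsequence on which they are constant, and call them $d_\pm(v)$.

If $d_+(v)=0$, let $\varphi(v)$ be the point $\pi_+(X_v)$. Since $q(E)\in X_v$ for every edge at $v$, (F4) holds. Thus **$\Delta$ is a floor diagram of degree $d$.** Moreover, for every vertex,
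$$\varkappa_{t_n}(M_n(v))\to\Theta(v). \tag{8}$$
This follows from (6) if $r(v)=0$, and from (6) and Lemma 3 if $r(v)>0$.

### Step 5. Convergence

Let $I$ be admissible. Each width lies either outside $I$ or in the interior of $I$ relative to $[0,\infty]$. By (6), for large $n$, the set $r_n^{-1}(I)$ contains $M_n(v)$ if $r(v)\in I$ and misses it otherwise.

It meets a neck $N_n(E)$ in the subcylinder over $I\cap J_{n,j}$, where $s_{j-1},s_j$ are the widths of the ends of $E$. For large $n$ this subcylinder is nonempty exactly when $E$ belongs to $\Delta(I)$. It is attached to the floor at an end $v$ of $E$ exactly when $r(v)\in I$. So $r_n^{-1}(I)$ is assembled from connected pieces in the same way as $\Delta(I)$. This gives the bijection $K\leftrightarrow K_n$.

**Proof of (A).** On the subcylinder of an edge $E$ of $\Delta(I)$, the map $\pi_+\pi$ tends uniformly to $\varphi(E)$, and the range of $r_n$ tends to $I\cap[s_{j-1},s_j]$. So the image of the subcylinder under $\varkappa_{t_n}$ tends to the part of $\Theta(E)$ with radius in $I$. Together with (8), this proves (A). The case $I=[0,\infty]$ gives $\varkappa_{t_n}(V_n)\to\Theta(\Delta)$.

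**Proof of (B).** Here $I\subset(s_{j-1},s_j)$, so $I\subset J_{n,j}$ for large $n$. By Lemma 2, $K_n$ is an annulus with coordinates $(\theta,s)\in(\mathbb R/2\pi w(E)\mathbb Z)\times I$, where $s=r_n$. By (6) it tends to $q=q(E)$.

In the chart (2) near $q$ we have $f=z\,u(p,z)$, where
$$u(p,z)=\frac{\det(U_pW_p)}{\ell\big(U_p\operatorname{diag}(1,z)W_p\big)^2}$$
is continuous and nonzero near $(q,0)$. Since $(p,z)\to(q,0)$ uniformly on $K_n$, we get $z/|z|=\lambda e^{i\theta}+o(1)$, with $\lambda=|u(q,0)|/u(q,0)$. Also $H_{t_n}(p,z)=(p,\,e^{-s}z/|z|)$. So the maps $H_{t_n}|_{K_n}$ converge uniformly to
$$(\theta,s)\longmapsto\big(q,\ \lambda e^{-s+i\theta}\big),$$
which is a $w(E)$-fold covering of $\Psi$. Hence their images tend to $\Psi$, and for large $n$ they are homotopic to this covering inside $\mathcal W$. This proves (B).

**Proof of (C).** Here $K_n$ is $M_n(v)$ with one collar attached for each edge $E$ at $v$. For large $n$, both these collars and the caps of Step 4 lie in $\mathcal U$. So $K_n$ and $\widehat M_n(v)$ have the same class relative to $\mathcal U$. If $r(v)=0$, this class is $\delta(v)$ by (7). If $r(v)>0$, it is $(d_+(v),d_-(v))$ by the definition of these numbers. This proves (C), and with it the theorem. ∎
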